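\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\hdim}{\dim_H}
\newcommand{\udim}{\overline{\dim}_B\,}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the probabilistic Takens theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an injective, locally Lipschitz transformation of a Borel set $X \subset \R^N$ carrying a measure $\mu$. Bara\'nski, Gutman and \'Spiewak proved that, under a condition on periodic points, $k > \hdim X$ consecutive measurements of a typical observable distinguish the points of a set of full $\mu$-measure. We give a short, self-contained proof of their theorem in its most general form. Instead of estimating the probability that two points have nearly equal measurements, we solve the linear equations which say that the measurements are equal. Each slice of the set of bad perturbations then lies in a H\"older image of a set of zero Hausdorff measure, and so has zero volume. No singular values or small-ball inequalities are needed, and one argument gives both the dynamical and the non-dynamical embedding theorem.
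\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that the states of a physical system form a set $X \subset \R^N$ and evolve by a map $T\colon X \to X$, and that an instrument reports a single number $h(x)$ when the system is in the state $x$. After $k$ readings the observer knows the value of the \emph{delay-coordinate map} $x \mapsto (h(x), h(Tx), \ldots, h(T^{k-1}x))$, and would like to recover $x$ from it. This method of reconstruction was proposed in the physics literature \cite{PCFS80} and justified for generic smooth systems by Takens \cite{T81}.

A particular \emph{observable} $h$ may carry no information at all, so one allows it to be perturbed. Given functions $h_1, \ldots, h_m \colon X \to \R$ and $\alpha \in \R^m$, write
\begin{equation}\label{eq:delay}
h_\alpha = h + \sum_{j=1}^m \alpha_j h_j, \qquad \phi_\alpha^T(x) = \big(h_\alpha(x), h_\alpha(Tx), \ldots, h_\alpha(T^{k-1}x)\big).
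\end{equation}
For phase spaces which need not be manifolds, the basic result is due to Sauer, Yorke and Casdagli \cite{SYC91}. We quote it for comparison only. The symbol $\udim$ stands for the upper box-counting dimension.

\begin{thm}[{\cite[Theorem 14.5]{Rob11}}]\label{thm:syc}
Let $T$ be an injective Lipschitz transformation of a compact set $X \subset \R^N$. Suppose that $2\udim X < k$ and that $2\udim\{x : T^p x = x\} < p$ whenever $1 \le p < k$. If $h$ is Lipschitz and $h_1, \ldots, h_m$ is a basis of the polynomials of degree at most $2k$, then $\phi_\alpha^T$ is injective on $X$ for Lebesgue almost all $\alpha$.
\end{thm}

Schroer, Sauer, Ott and Yorke \cite{SSOY98} conjectured that about half as many readings suffice for prediction if one may ignore a set of states of probability zero. Bara\'nski, Gutman and \'Spiewak proved that they suffice even for reconstruction, and that the relevant dimension is the Hausdorff dimension $\hdim$. Here is the basic form of their result.

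\begin{thm}[{\bf Probabilistic Takens delay embedding theorem}, {\cite[Theorem~1.2]{BGS20}}]\label{thm:takens_simple}
Let $T$ be an injective, locally Lipschitz transformation of a Borel set $X \subset \R^N$ with a Borel probability measure $\mu$. Suppose that $\hdim X < k$ and that, whenever $1 \le p < k$, the set $\{x : T^p x = x\}$ is $\mu$-null or has Hausdorff dimension less than $p$. If $h$ is locally Lipschitz and $h_1, \ldots, h_m$ is a basis of the polynomials of degree at most $2k-1$, then for Lebesgue almost all $\alpha$ the map $\phi_\alpha^T$ is injective on some Borel set of full $\mu$-measure.
\end{thm}

The general form \cite[Theorem~4.3]{BGS20} allows $\sigma$-finite measures, H\"older observables and arbitrary interpolating families, and its hypotheses involve Hausdorff measures rather than dimensions. This is the form we prove (Theorem~\ref{thm:takens}). For applications to prediction see \cite{BGS22, BGSPredict}, and for the sharpness of the bound on $k$ see \cite{BGSLimits}.

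The proof in \cite{BGS20} uses Fubini's theorem to reduce the problem to showing that, for a fixed $x$, the parameters $\alpha$ satisfying
\begin{equation}\label{eq:collision}
\phi_\alpha^T(x) = \phi_\alpha^T(y)
\end{equation}
for some $y \neq x$ form a null set. This is then done quantitatively. The parameters are confined to a ball by rescaling. The points $y$ are sorted by the size of a singular value of an associated matrix, and each class is covered by small balls. An exact solution of \eqref{eq:collision} is replaced by an approximate one at the centre of a ball, whose probability is bounded by the small-ball inequality \cite[Lemma~4.2]{SYC91}. The orbit of $x$ is handled separately. The most recent proof we know of, given by \'Spiewak \cite[Section~4.1]{S25} for diffeomorphisms, also rests on singular values and this inequality.

We keep the reduction to a fixed $x$ and remove the quantitative part. Observe that \eqref{eq:collision} is a system of $k$ \emph{linear} equations in $\alpha$. Where it has rank $k$, we can freeze all but $k$ of the unknowns and solve for the rest. The solution is a locally Lipschitz function of $y$. So the bad values of these $k$ unknowns lie in a locally Lipschitz image of a subset of $X$, which has no volume in $\R^k$ because $\hdim X < k$. At points of period $p<k$ the same is done with $p$ equations and $p$ unknowns.

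Nothing in this argument refers to dynamics, so we present it for an arbitrary affine family of maps (Theorem~\ref{thm:embed}). The Takens theorem is one special case. Another is the following result, which has its own proof in \cite{BGS20} and strengthens a theorem of Alberti, B\"olcskei, De Lellis, Koliander and Riegler \cite{ABDKR}.

\begin{thm}[{\bf Probabilistic embedding theorem}, {\cite[Theorem~3.1]{BGS20}}]\label{thm:embed_simple}
Let $\mu$ be a $\sigma$-finite Borel measure on a Borel set $X \subset \R^N$, and let $\phi\colon X \to \R^k$ be locally $\beta$-H\"older, where $0 < \beta \le 1$. If the Hausdorff measure $\mH^{\beta k}(X)$ is zero, then for Lebesgue almost all linear $L \colon \R^N \to \R^k$ the map $\phi + L$ is injective on some Borel set of full $\mu$-measure.
\end{thm}

The ingredients of our proof have the following origins. The reduction to a fixed $x$, the use of $\sigma$-compact sets for measurability and the splitting of $\mu$ by period are taken from \cite{BGS20}. Bounding the rank by interpolation goes back to \cite{SYC91}, and the bound we use is a form of \cite[Lemma~4.5]{BGS20}. All of these steps are proved below. Exhibiting bad parameters as the image of a small set is the classical general position argument, familiar from the proofs of Whitney's embedding theorem and of the parametric transversality theorem (see \cite{GP74}). A version for H\"older maps on fractal sets was given by Aseev, Kamalutdinov and Tetenov \cite{AKT19}. Our contribution is to notice that this argument, applied to coordinate slices of the parameter space, yields the whole probabilistic Takens theorem. The only measure-theoretic results we quote are Fubini's theorem and the inner regularity of finite Borel measures.

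\subsection*{Organization of the paper}
Section~\ref{sec:prem} fixes notation and recalls two textbook lemmas. The embedding theorem for affine families is proved in Section~\ref{sec:embedding}, and the Takens theorem is deduced from it in Section~\ref{sec:takens}. Section~\ref{sec:examples}, which is not needed for the main result, applies the same proof to non-injective maps and to infinite-dimensional phase spaces.

\section{Preliminaries}\label{sec:prem}

Throughout, $\beta \in (0,1]$. A map $f$ between metric spaces is \emph{locally $\beta$-H\"older} if each point has a neighbourhood on which $d(f(y), f(y')) \le C\, d(y,y')^\beta$ for some constant $C$. For $\beta = 1$ it is called \emph{locally Lipschitz}. Locally Lipschitz maps are locally $\beta$-H\"older. Composing a locally $\beta$-H\"older map with a locally Lipschitz one, in either order, gives a locally $\beta$-H\"older map.

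We write $|U|$ for the diameter of $U$ and $\mH^s$ for the $s$-dimensional Hausdorff measure, $s>0$. Only its null sets matter here: $\mH^s(Y) = 0$ if and only if, for every $\eps > 0$, the set $Y$ is a countable union of sets $U_i$ with $\sum_i |U_i|^s < \eps$. Countable sets are $\mH^s$-null, and an $\mH^s$-null set is $\mH^{s'}$-null for all $s' \ge s$. By definition, $\hdim Y = \inf\{s > 0 : \mH^s(Y) = 0\}$.

A set has \emph{full $\mu$-measure} if its complement is $\mu$-null. We write $\mu \perp \mH^s$ if some Borel set of full $\mu$-measure is $\mH^s$-null, and $\mu|_P$ for the restriction of $\mu$ to $P$. Countable unions of compact sets are called \emph{$\sigma$-compact}.

\begin{lem}\label{lem:image}
Let $Y$ be a separable metric space with $\mH^{\beta p}(Y) = 0$, where $p \in \N$. If $g \colon Y \to \R^p$ is locally $\beta$-H\"older, then $g(Y)$ has Lebesgue measure zero.
\end{lem}

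\begin{proof}
By separability, $Y$ is a countable union of sets on which $g$ is $\beta$-H\"older, so we may assume that one constant $C$ works on all of $Y$. If $Y = \bigcup_i U_i$, then $g(U_i)$ lies in a cube of side $C|U_i|^\beta$. The total volume $C^p \sum_i |U_i|^{\beta p}$ of these cubes can be made arbitrarily small.
\end{proof}

\begin{lem}\label{lem:borel}
\
\begin{enumerate}[\rm (a)]
\item If $\mu$ is a $\sigma$-finite Borel measure on a Borel subset $P$ of a complete separable metric space, then $P$ contains a $\sigma$-compact set of full $\mu$-measure.
\item If $Z, W$ are $\sigma$-compact metric spaces and $F \colon Z \times W \to \R^k$, $G\colon Z \times W \to \R$ are continuous, then the following set is Borel:
\[
\{z \in Z : F(z,w) = 0 \text{ and } G(z,w) \neq 0 \text{ for some } w \in W\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a finite Borel measure on a complete separable metric space, the measure of a Borel set is the supremum of the measures of its compact subsets \cite[Theorem~17.11]{K95}. Splitting $P$ into countably many sets of finite measure gives (a). For (b), write $Z \times W$ as a union of compact sets $C_i$, $i \in \N$. The set in question is the union of the projections to $Z$ of the compact sets $C_i \cap \{F = 0,\ |G| \ge 1/n\}$, $i, n \in \N$, and these projections are compact.
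\end{proof}

\section{Probabilistic embedding theorem}\label{sec:embedding}

Given maps $f_0, f_1, \ldots, f_m \colon K \to \R^k$ and $\alpha \in \R^m$, put
\[
\phi_\alpha = f_0 + \sum_{j=1}^m \alpha_j f_j.
\]
For $x, y \in K$ let $D_{x,y}$ be the $k \times m$ matrix with columns $f_j(x) - f_j(y)$, $j = 1, \ldots, m$, and let
\[
R_p(x) = \{y \in K : \rank D_{x,y} \le p\}.
\]

\begin{thm}[{\bf Probabilistic embedding theorem -- affine families}]\label{thm:embed}
Let $\mu$ be a $\sigma$-finite Borel measure on a $\sigma$-compact metric space $K$, and let $f_0, \ldots, f_m \colon K \to \R^k$ be locally $\beta$-H\"older. Suppose that for every $x \in K$,
\begin{enumerate}[\rm (i)]
\item $D_{x,y} \neq 0$ for all $y \in K \setminus \{x\}$,
\item $\mH^{\beta p}(R_p(x)) = 0$ for $p = 1, \ldots, k$.
\end{enumerate}
Then for Lebesgue almost all $\alpha \in \R^m$ the map $\phi_\alpha$ is injective on some Borel set of full $\mu$-measure.
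\end{thm}

\begin{proof}
The set
\[
A = \{(x,\alpha) \in K \times \R^m : \phi_\alpha(x) = \phi_\alpha(y) \text{ for some } y \in K \setminus \{x\}\}
\]
is Borel, by Lemma~\ref{lem:borel}(b) with $G = d(x,y)$. The map $\phi_\alpha$ is injective on the Borel set $\{x \in K : (x,\alpha) \notin A\}$. By Fubini's theorem, this set has full $\mu$-measure for almost all $\alpha$, provided that every section $A_x = \{\alpha : (x,\alpha) \in A\}$ is Lebesgue null.

Fix $x \in K$. Choose a number $p \ge 1$, together with $p$ row indices and $p$ column indices, and let $M(y)$ be the corresponding square submatrix of $D_{x,y}$. Put
\[
Y = \{y \in R_p(x) : \det M(y) \neq 0\}, \qquad B = \{\alpha : \phi_\alpha(x) = \phi_\alpha(y) \text{ for some } y \in Y\}.
\]
There are finitely many such choices. By (i), each $y \neq x$ lies in $Y$ for one of them, with $p = \rank D_{x,y}$. Thus $A_x$ is covered by finitely many sets $B$, and it remains to show that each $B$ is null. Since $R_p(x)$ is closed in $K$, Lemma~\ref{lem:borel}(b) with $W = R_p(x)$ and $G = \det M(y)$ shows that $B$ is Borel.

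Write $\alpha = (s,t)$, where $s \in \R^p$ consists of the parameters belonging to the chosen columns and $t \in \R^{m-p}$ of the others (if any). Fix $t$. The chosen rows of the equation $\phi_\alpha(x) = \phi_\alpha(y)$ read
\[
M(y)\, s = b(y),
\]
where $b(y) \in \R^p$ consists of the chosen rows of $\phi_{(0,t)}(y) - \phi_{(0,t)}(x)$. Therefore
\[
\{s \in \R^p : (s,t) \in B\} \subset g(Y), \qquad \text{where } g(y) = M(y)^{-1} b(y).
\]
The maps $M$ and $b$ are locally $\beta$-H\"older. By Cramer's rule, $(M,b) \mapsto M^{-1}b$ is smooth on the open set $\{\det M \neq 0\}$, so $g \colon Y \to \R^p$ is locally $\beta$-H\"older as well. By (ii) and Lemma~\ref{lem:image}, the set $g(Y)$ is null in $\R^p$. This holds for every $t$, so $B$ is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:embed_simple}]
Take a $\sigma$-compact set $K \subset X$ of full measure, and view $\phi + L$ as an affine family whose parameters are the entries of $L$. Then $D_{x,y}$ is the matrix of the map $L \mapsto L(x-y)$, which is onto $\R^k$ for $y \ne x$. So (i) holds and $R_p(x) = \{x\}$ for $p < k$, while $R_k(x) = K$ is $\mH^{\beta k}$-null. Hence Theorem~\ref{thm:embed} applies.
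\end{proof}

\section{Probabilistic Takens delay embedding theorem}\label{sec:takens}

As in \cite{BGS20}, all that is required of the perturbations is that they can take prescribed values at a few points.

\begin{defn}
Functions $h_1, \ldots, h_m \colon X \to \R$ form an \emph{$n$-interpolating family} if every real function on a set of at most $n$ points of $X$ is the restriction of a linear combination of $h_1, \ldots, h_m$.
\end{defn}

\begin{rem}\label{rem:poly}
A basis of the polynomials on $\R^N$ of degree at most $n-1$ is $n$-interpolating. Indeed, for distinct points $z_1, \ldots, z_l$ with $l \le n$, the polynomial $z \mapsto \prod_{j \neq i} \langle z - z_j, z_i - z_j \rangle$ has degree $l-1$ and vanishes at $z_j$ exactly when $j \neq i$.
\end{rem}

Let $\Per_p(T)$ be the set of points whose minimal period under $T$ is $p$.

\begin{thm}[{\bf Probabilistic Takens delay embedding theorem -- extended version}]\label{thm:takens}
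Let $T$ be an injective, locally Lipschitz transformation of a Borel set $X \subset \R^N$ with a $\sigma$-finite Borel measure $\mu$. Suppose that $k \in \N$ and $\beta \in (0,1]$ satisfy
\[
\mu \perp \mH^{\beta k} \qquad \text{and} \qquad \mu|_{\Per_p(T)} \perp \mH^{\beta p} \quad \text{for } p = 1, \ldots, k-1.
\]
Let $h, h_1, \ldots, h_m \colon X \to \R$ be locally $\beta$-H\"older, with $h_1, \ldots, h_m$ a $2k$-interpolating family. Then for Lebesgue almost all $\alpha \in \R^m$ the map $\phi_\alpha^T$ defined in \eqref{eq:delay} is injective on some Borel set $X_\alpha \subset X$ of full $\mu$-measure.
\end{thm}

The condition $\mu \perp \mH^{\beta k}$ holds in particular when $\mH^{\beta k}(X) = 0$, so the statement contains \cite[Theorem~4.3]{BGS20}. With $\beta = 1$ and Remark~\ref{rem:poly} it gives Theorem~\ref{thm:takens_simple}. The supplements on invariant measures in \cite[Remark~4.4]{BGS20} rely only on the statement of the theorem, so they are unaffected by the change of proof.

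\begin{proof}[Proof of Theorem~\rm\ref{thm:takens}]
Partition $X$ into the Borel sets $P_q = \Per_q(T)$, $1 \le q < k$, and the remainder $P_k$. As $T$ is injective,
\begin{equation}\label{eq:distinct}
y, Ty, \ldots, T^{q-1}y \quad \text{are distinct for } y \in P_q, \quad q = 1, \ldots, k.
\end{equation}
By assumption, $\mu|_{P_q} \perp \mH^{\beta q}$ for all $q \le k$. Hence Lemma~\ref{lem:borel}(a) provides $\sigma$-compact sets $K_q \subset P_q$ with
\[
\mu(P_q \setminus K_q) = 0 \qquad \text{and} \qquad \mH^{\beta q}(K_q) = 0.
\]
Their union $K$ has full measure. Put $h_0 = h$, and for $j = 0, \ldots, m$ let $f_j$ be the restriction to $K$ of the locally $\beta$-H\"older map $(h_j, h_j \circ T, \ldots, h_j \circ T^{k-1})$. In the notation of Section~\ref{sec:embedding} we have $\phi_\alpha = \phi_\alpha^T|_K$ and
\[
D_{x,y}\, \alpha = \big(u(T^i x) - u(T^i y)\big)_{i=0}^{k-1}, \qquad \text{where } u = \sum_{j=1}^m \alpha_j h_j.
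\]
It suffices to check conditions (i) and (ii) of Theorem~\ref{thm:embed} for a given $x \in K$.

If $y \neq x$, interpolation gives $u$ with $u(x) \neq u(y)$, which proves (i). For (ii), consider
\[
E = \{y \in X : T^i y = T^j x \text{ for some } 0 \le i, j < k\}.
\]
This set is finite, as $T$ is injective. If $y \in K_q \setminus E$, then the $q$ distinct points \eqref{eq:distinct} lie outside $\{x, Tx, \ldots, T^{k-1}x\}$. Since $k + q \le 2k$, we can make $u$ vanish on the latter set and take any values we like at those $q$ points. Thus the first $q$ coordinates of $D_{x,y}\,\alpha$ can be prescribed freely, and $\rank D_{x,y} \ge q$. Consequently,
\[
R_p(x) \subset E \cup K_1 \cup \dots \cup K_p \qquad \text{for } p = 1, \ldots, k.
\]
Every set on the right is $\mH^{\beta p}$-null, which proves (ii).
\end{proof}

\section{Examples}\label{sec:examples}

We end with two settings outside the hypotheses of Theorem~\ref{thm:takens} which are covered by its proof.

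\subsection{Non-injective maps}

Injectivity of $T$ was used only to obtain \eqref{eq:distinct} and to see that $E$ is $\mH^{\beta p}$-null. Assume instead that every point has at most countably many preimages. Then $E$ is countable, which is enough. Redefine $P_q$ as the Borel set of those $y$ for which $\{y, Ty, \ldots, T^{k-1}y\}$ has exactly $q$ elements. Then \eqref{eq:distinct} holds, because an orbit visits no new points after its first repetition. So the conclusion of Theorem~\ref{thm:takens} holds for countable-to-one locally Lipschitz maps, provided that $\mu|_{P_q} \perp \mH^{\beta q}$ for $q = 1, \ldots, k$.

For instance, let $Tz = z^2$ on the unit circle in $\mathbb C = \R^2$, with $k = 2$ and $\beta = 1$. Here $P_1 = \{1\}$ and $\mH^2(P_2) = 0$. Thus, for any Borel probability measure and almost every cubic perturbation of a Lipschitz observable, two measurements distinguish the points of a set of full measure.

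\subsection{Infinite-dimensional phase spaces}

The introduction of \cite{BGS20} asks about an infinite-dimensional version of the theorem. Let $X$ be a Borel subset of a complete separable metric space, for example of a separable Banach space, and let $T, \mu, k, \beta, h$ satisfy the remaining assumptions of Theorem~\ref{thm:takens}. We use countably many perturbing functions. Enumerate the functions $\max(0, r - d(\cdot, z))$, where $z$ runs over a countable dense set and $r$ over the rationals in $(0,1)$, and let $h_j$ be the $j$-th of them multiplied by $2^{-j}$. For $\alpha \in [0,1]^\N$ put
\[
h_\alpha = h + \sum_{j=1}^\infty \alpha_j h_j.
\]
We claim that for almost all $\alpha$, with respect to the product of Lebesgue measures, $\phi_\alpha^T$ is injective on some Borel set of full $\mu$-measure.

The series defines a $1$-Lipschitz function on $X$, and its sum is jointly continuous in the point and in $\alpha$. Hence the proof of Theorem~\ref{thm:embed} applies with the compact metric space $[0,1]^\N$ in place of $\R^m$. The only differences are that $s$ ranges over $[0,1]^p$, that $t$ is an infinite sequence, and that there are countably many submatrices $M$ instead of finitely many. Moreover, given finitely many points of $X$ and one of them, some $h_j$ is non-zero at that point and vanishes at the others. So finite linear combinations of the $h_j$ interpolate on every finite set, and conditions (i) and (ii) are verified exactly as in Section~\ref{sec:takens}.

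\end{document}
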